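\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Analytic continuation of Lie symmetries]
{Analytic continuation of Lie symmetries and automorphisms of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a dense subgroup of a connected perfect Lie group act real analytically on a compact connected manifold. We show that the action extends analytically to the Lie group as soon as it is continuous on an open set, or on a set of positive volume, or merely on the Taylor series at one point. It follows that, on any compact complex manifold $M$, a group of automorphisms which is quasi-periodic on a set of positive volume is virtually abelian modulo $\Aut^{0}(M)$. On a hyperk\"ahler manifold, a group which is not almost abelian is discrete in every Lie group through which it acts on such a set.
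\end{abstract}

\maketitle

\section{Introduction - Background and main results}

A Siegel disk is a region where an automorphism belongs to a Lie group of symmetries which does not exist on the whole manifold. We prove that this phenomenon is confined to solvable groups, in every dimension and on every compact real analytic manifold. The main result is Theorem (1.2).

\par\vskip 1pc\noindent
{\bf 1.} A group is {\it almost abelian} if a subgroup of finite index is abelian modulo a finite normal subgroup. Oguiso [Og1] proved that a group of automorphisms of null-entropy of a projective hyperk\"ahler manifold is almost abelian, and gave groups which are not almost abelian in every even dimension. He also showed, after Cantat, that an automorphism of a K3 surface has positive entropy exactly when it has a Zariski dense orbit.

His motivation was McMullen's question whether such an orbit can be taken dense in the Euclidean topology when the surface is projective. The known obstruction is a region of quasi-periodic motion. Such regions coexist with positive entropy on non-projective K3 surfaces [Mc], and also on projective ones by the recent work of Cao [Cao].

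One would like to know whether a large group can have such a region, for instance a ball on which it acts as a dense subgroup of ${\rm SU}(2)$. On surfaces, the work of Cantat and Dujardin [Ca], [CD] describes the large groups containing a parabolic element, by means of the invariant genus one fibration of that element. Our argument uses neither a fibration nor cohomology.

\par\vskip 1pc\noindent
{\bf 2.} Throughout, $M$ is a compact connected real analytic manifold without boundary, of dimension $d$. Volume refers to any Riemannian metric. No invariant volume is assumed.

\begin{definition}
Let $\Gamma$ be a dense subgroup of a Lie group $H$, and let $\Gamma$ act on $M$, as an abstract group, by analytic diffeomorphisms. The action is {\it somewhere continuous} if at least one of the following holds.
\begin{enumerate}
\item[(F)] There is a point $x\in M$ such that, for every $m$, the $m$-jet of $\gamma\in\Gamma$ at $x$ tends to that of the identity as $\gamma\to 1$ in $H$.
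\item[(T)] On some non-empty invariant open set $U$, the action extends to a continuous action of $H$.
\item[(M)] There are a Borel set $Z\subset M$ of positive volume and a Borel action of $H$ on $Z$, preserving null sets, under which each $\gamma\in\Gamma$ acts almost everywhere as it does on $M$.
\end{enumerate}
\end{definition}

A connected Lie group is {\it perfect} if its Lie algebra satisfies $\fh=[\fh,\fh]$. All semisimple groups, compact or not, are perfect.

\begin{theorem}
Let $\Gamma$ be a dense subgroup of a connected perfect Lie group $H$, acting on $M$ by analytic diffeomorphisms. If the action is somewhere continuous, then it extends to a real analytic action of $H$ on the whole of $M$.
\end{theorem}

There is no Diophantine condition, and the action need not be close to any model. The statement is false for tori and false in class $C^{\infty}$; see Remark (6.1).

\par\vskip 1pc\noindent
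{\bf 3.} Let $M$ be a complex manifold and $G<\Aut(M)$. We call $G$ {\it somewhere quasi-periodic} if it embeds densely in a compact Lie group so that its action is somewhere continuous. This is the case if $G$ has a {\it rotation domain}, that is, an invariant domain $U$ such that $G$ is relatively compact in $\Aut(U)$. Indeed, the closure is then a Lie group [MZ, Chapter V]. Condition (M) also allows quasi-periodic sets with empty interior.

\begin{theorem}
Let $M$ be a compact connected complex manifold. Suppose that $G<\Aut(M)$ embeds densely in a Lie group $L$ and that its action is somewhere continuous. Then the image of $G\cap L^{0}$ in $\Aut(M)/\Aut^{0}(M)$ is solvable. If $G$ is somewhere quasi-periodic, then the image of $G$ is virtually abelian.
\end{theorem}

For hyperk\"ahler manifolds, the conclusion ``almost abelian'' of [Og1] thus follows from the behaviour of the group on an arbitrarily small part of the manifold.

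\begin{theorem}
Let $M$ be a compact hyperk\"ahler manifold, and assume that $G<\Aut(M)$ is not almost abelian. If $G$ embeds densely in a Lie group $L$ and its action is somewhere continuous, then $L$ is discrete. In particular:
\begin{enumerate}
\item $G$ is not quasi-periodic on any set of positive volume.
\item If $G$ fixes a point $x$ and is formally linearizable there, then $G$ is a discrete subgroup of ${\rm GL}(T_{x}M)$.
\item If $G$ preserves a smooth affine connection on an invariant domain, then $G$ is discrete in the group of affine transformations of that domain.
\end{enumerate}
\end{theorem}

We do not prove that such a $G$ has a dense orbit, and we do not treat closures which are not Lie groups.

\par\vskip 1pc\noindent
{\bf 4.} In the real category we obtain two global rigidity statements. The first excludes, for dense subgroups of compact semisimple groups, the exotic analytic models which rotations of tori can have.

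\begin{theorem}
\begin{enumerate}
\item Let $\Gamma$ be a dense subgroup of a compact connected semisimple Lie group $K$, acting analytically on $M$. Suppose that on some set of positive volume the action is isomorphic, preserving null sets, to the action on a homogeneous space $K/K'$. Then the isomorphism agrees almost everywhere with an analytic diffeomorphism of $K/K'$ onto $M$.
\item Let a discrete group with Kazhdan's property (T) act analytically on $M$. Suppose that some point $x$ has a finite orbit and that the stabilizer of $x$ acts on $T_{x}M$ with bounded image. Then the group preserves an analytic Riemannian metric on $M$.
\end{enumerate}
\end{theorem}

\par\vskip 1pc\noindent
{\bf 5.} The classical theorems of Bochner and Montgomery [MZ] start from a continuous action of $H$ by diffeomorphisms on the whole manifold. For countable groups, the closest results we know are the perturbative theorem of Dolgopyat and Krikorian on spheres [DK], Rebelo's rigidity for certain non-discrete analytic actions [Re], and the local linearization theorems of Cairns and Ghys [CaG]. The main new point here is the continuation of the Lie group action across the boundary of the region where it is given.

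Several ideas are borrowed. Commutators of analytic maps close to the identity were studied by Ghys [Gh], and were used on complex surfaces in [RR] and [FT]. Section 2 combines them with a form of the Solovay--Kitaev approximation (see [DN]). Section 3 plays exponential growth of a group against slow growth of derivatives, as in [HKR]. It does so along a walk confined to a bounded part of $H$, whose non-amenability goes back to Carri\`ere and Ghys [CG] and to Breuillard and Gelander [BG]. Section 4 provides the slow growth of derivatives. Theorem (1.2) is proved in Section 5, and the other theorems in Section 6.

\section{Commutators close to the identity}

The goal of this section is Theorem (2.1). {\it In Sections 2--5, $\Gamma<H$ and the action are as in Theorem (1.2), and $\Gamma$ is countable.} Continuity is not used before Section 4.

Fix $x\in M$ and an analytic chart centered at $x$. Let $B_{r}\subset\mathbf C^{d}$ be the ball of radius $r$, with $r$ so small that $B_{2r}\cap\mathbf R^{d}$ lies in the chart. If $\gamma$ and $\gamma^{-1}$, read in the chart, extend to holomorphic maps $B_{r}\to B_{2r}$, we put
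$$\Vert\gamma\Vert_{r}:=\max_{\pm}\,\sup_{z\in B_{r}}|\gamma^{\pm1}(z)-z|\,.$$
Otherwise we put $\Vert\gamma\Vert_{r}=\infty$. Let $\Gamma(r,\delta):=\{\gamma\in\Gamma : \Vert\gamma\Vert_{r}\le\delta\}$.

Let $A(x)$ be the set of $X\in\fh$ for which there is $r>0$ with the following property: for every $\delta>0$, the closure of $\Gamma(r,\delta)$ in $H$ contains $\exp(tX)$ for all sufficiently small $|t|$. Let $\fa(x)$ be the linear span of $A(x)$. After shrinking $r$, a change of chart multiplies small values of $\Vert\gamma\Vert_{r}$ by at most a constant. So $\fa(x)$ does not depend on the chart, and
\begin{equation}\tag{$*$}
\fa(\gamma x)=\Ad(\gamma)\,\fa(x)\,,\qquad \fa(y)\supset\fa(x)\ \text{ for all $y$ near $x$}\,.
\end{equation}

We fix a norm on $\fh$ with $|[X,Y]|\le|X||Y|$, and write $[a,b]=aba^{-1}b^{-1}$. If $\fm$ is a maximal ideal of $\fh$, then $\fh/\fm$ is simple and non-abelian. There are finitely many such $\fm$. For each of them, $\pi:H\to{\rm GL}(\fh/\fm)$ denotes the adjoint representation.

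\begin{theorem}
There is $\varepsilon_{0}>0$, depending only on $H$ and the norm, with the following property. Let $a,b\in\Gamma(r,\varepsilon_{0}r)$ satisfy $|\log a|,|\log b|\le\varepsilon_{0}$. If $\pi(a)$ and $\pi(b)$ generate a free group of rank $2$, then $\fa(x)\not\subset\fm$.
\end{theorem}

The proof takes several steps. The first is the estimate of [Gh].

\begin{lemma}
\begin{enumerate}
\item If $\sum_{i}\Vert\gamma_{i}\Vert_{r}\le\delta<r$, then $\Vert\gamma_{1}\cdots\gamma_{k}\Vert_{r-\delta}\le\delta$.
\item If $0<\tau<r$ and $\Vert a\Vert_{r},\Vert b\Vert_{r}\le\tau/4$, then $\Vert[a,b]\Vert_{r-\tau}\le 8\Vert a\Vert_{r}\Vert b\Vert_{r}/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the triangle inequality. For (2), put $\alpha=a-\id$ and $\beta=b-\id$. For $z\in B_{r-\tau}$ let $y=a^{-1}b^{-1}z$. Then
$$[a,b]z-z=aby-bay=\bigl(\alpha(by)-\alpha(y)\bigr)-\bigl(\beta(ay)-\beta(y)\bigr)\,.$$
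The points $y,ay,by$ lie in $B_{r-\tau/4}$. There Cauchy's estimate gives $\Vert D\alpha\Vert\le4\Vert a\Vert_{r}/\tau$ and $\Vert D\beta\Vert\le4\Vert b\Vert_{r}/\tau$. The inverse $[b,a]$ is treated in the same way.
\end{proof}

We use two consequences of the Campbell--Hausdorff--Dynkin formula, for small elements of a Lie algebra.
\begin{enumerate}
\item[(C1)] $\log[e^{X},e^{Y}]=\Psi(\ad X,\ad Y)[X,Y]$, where $\Psi$ is a universal non-commutative power series with constant term $1$, absolutely convergent near $0$.
\item[(C2)] If some norm satisfies $|[Y,Y']|'\le\kappa|Y|'|Y'|'$ and $\kappa\sum|Y_{i}|'$ is small, then
$$\Bigl|\log(e^{Y_{1}}\cdots e^{Y_{l}})-\sum Y_{i}\Bigr|'=O\Bigl(\kappa\bigl(\sum|Y_{i}|'\bigr)^{2}\Bigr)$$
with an absolute constant.
\end{enumerate}
We take $\varepsilon_{0}\le1/128$ so small that these formulas apply and that $|\log[e^{X},e^{Y}]|\le2|X||Y|$ for $|X|,|Y|\le\varepsilon_{0}$.

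A {\it body} in a subalgebra $\fp$ is a compact convex symmetric neighbourhood of $0$ in $\fp$. A body $Q$ is {\it $D$-stable} if $[Y,Q]\subset D|Y|Q$ for all $Y\in\fp$.

\begin{lemma}
Under the assumptions of Theorem (2.1), and after shrinking $r$, there are a perfect subalgebra $\fp\not\subset\fm$ and $D>0$ with the following property. For every $\eta>0$ there is a finite symmetric set $S_{1}\subset\Gamma(r/2,\eta)$ such that $|\log s|\le\eta$ for $s\in S_{1}$, and the convex hull of $\log S_{1}$ is a $D$-stable body in $\fp$.
\end{lemma}

\begin{proof}
Put $a_{0}=a$, $b_{0}=b$, $a_{k+1}=[a_{k},b_{k}]$ and $b_{k+1}=[a_{k}^{-1},b_{k}]$. Both sequences tend to $1$ in $H$. Lemma (2.2), applied with $\tau=2^{-k-2}r$ at step $k$, gives
$$\Vert a_{k}\Vert_{r/2},\ \Vert b_{k}\Vert_{r/2}\le4^{-k}\varepsilon_{0}r\,.$$
By induction, $\pi(a_{k})$ and $\pi(b_{k})$ generate a free group of rank $2$.

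Let $\fh_{k}$ be the subalgebra generated by $\log a_{k}$ and $\log b_{k}$. By (C1) we have $\fh_{k+1}\subset[\fh_{k},\fh_{k}]$. Hence $\fh_{k}$ is eventually equal to a perfect subalgebra $\fp$, of dimension $p$ say. Since $\pi(a_{k})\ne1$, we have $\fp\not\subset\fm$. Replace $r$ by $r/2$ and discard finitely many terms. We may then assume that $\fh_{0}=\fp$, that $a_{0},b_{0}\in\Gamma(r,r/8p^{2})$, and that $\Ad a_{0},\Ad b_{0}$ are close to the identity.

Let $\mathcal W$ be the set of words of length at most $p^{2}$ in $a_{0}^{\pm1},b_{0}^{\pm1}$. The operators $\Ad(w)$, $w\in\mathcal W$, span the algebra $\mathcal A\subset{\rm End}(\fp)$ generated by $\Ad a_{0}^{\pm1}$ and $\Ad b_{0}^{\pm1}$. This algebra contains $\ad(\log a_{0})=\log\Ad a_{0}$ and $\ad(\log b_{0})$, hence all of $\ad\fp$. So there is $D$ such that, for $Y\in\fp$ and $w\in\mathcal W$,
$$\ad(Y)\Ad(w)=\sum_{w'\in\mathcal W}c_{w'}\Ad(w')\quad\text{with}\quad\sum|c_{w'}|\le D|Y|\,.$$
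Take
$$S_{1}=\{wa_{k}^{\pm1}w^{-1},\ wb_{k}^{\pm1}w^{-1} : w\in\mathcal W\}\,.$$
The span of $\log S_{1}$ is an ideal of $\fp$ containing generators of $\fp$, so it is $\fp$. The convex hull is $D$-stable by the displayed formula. Finally, $\mathcal W$ is fixed and $\Vert w\Vert_{7r/8}\le r/8$ on $\mathcal W$, so the smallness conditions hold for large $k$.
\end{proof}

We take $\eta$ small in terms of $D$ and $r$. For $n\ge2$ put $n'=\lfloor n/2\rfloor$ and $n''=\lceil n/2\rceil$, and define
$$S_{n}:=\{[u,v]^{\pm1} : u\in S_{n'},\ v\in S_{n''}\}\,.$$
Let $Q_{n}\subset\fp$ be the convex hull of $\log S_{n}$, and let $q_{n}=\max_{X\in Q_{n}}|X|$. Since $q_{n}\le2q_{n'}q_{n''}$, we have $2q_{n}\le(2\eta)^{n}$.

\begin{lemma}
\begin{enumerate}
\item $S_{n}\subset\Gamma(r/4,2^{-n}r)$.
\item $Q_{n}$ is an $8Dn^{3}$-stable body in $\fp$.
\item There is $C$ such that $Q_{n}\subset Cn^{2}Q_{n+1}$ for all $n$.
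\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $r_{n}=r/4+r/4n$ and $e_{n}=r^{-1}\max_{s\in S_{n}}\Vert s\Vert_{r_{n}}$. We claim that $e_{n}\le2^{-n}/288n$. This holds for $n=1$ if $\eta$ is small. For $n\ge2$ we have $r_{n''}-r_{n}\ge r/8n$, $n'\ge n/3$ and $n'n''\ge2n^{2}/9$. So Lemma (2.2) applies with $\tau=r/8n$ and gives $e_{n}\le64n\,e_{n'}e_{n''}\le2^{-n}/288n$.

(2) Put $D_{n}=8^{\lceil\log_{2}n\rceil}D\le8Dn^{3}$. We show by induction that $Q_{n}$ is a $D_{n}$-stable body. Let $R_{n}$ be the convex hull of the brackets $[X,Y]$ with $X\in\log S_{n'}$ and $Y\in\log S_{n''}$. It is a body because $\fp$ is perfect. By the Jacobi identity it is stable with constant $D_{n'}+D_{n''}\le D_{n}/4$.

For the norm with unit ball $R_{n}$, the operators $\ad X$ and $\ad Y$ therefore have norm at most $Dn^{3}(2\eta)^{n/3}$. This is as small as we like, uniformly in $n$, when $\eta$ is small. By (C1),
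$$\log[e^{X},e^{Y}]\in[X,Y]+\tfrac12R_{n}\,.$$
Thus $Q_{n}\subset\frac32R_{n}$ and $R_{n}\subset Q_{n}+\frac12R_{n}$. Comparing support functions, we obtain
$$\tfrac12R_{n}\subset Q_{n}\subset2R_{n}\,.$$
Hence $Q_{n}$ is a $D_{n}$-stable body.

(3) Choose $C$ with $Q_{1}\subset CQ_{2}$. For $n\ge2$, the unordered pair of halves of $n+1$ is $\{n'+1,n''\}$. By induction,
$$Q_{n}\subset2R_{n}\subset2Cn'^{2}R_{n+1}\subset4Cn'^{2}Q_{n+1}\subset Cn^{2}Q_{n+1}\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem (2.1)]
Let $n$ be large and $X\in(p+2)Q_{n}$. By Lemma (2.4)(3) and Carath\'eodory's theorem,
$$X=\sum_{i=1}^{p+1}t_{i}\log s_{i}\,,\qquad s_{i}\in S_{n+1}\,,\quad t_{i}\ge0\,,\quad\sum t_{i}\le(p+2)Cn^{2}\,.$$
Put $g_{n}=\prod_{i}s_{i}^{\lfloor t_{i}\rfloor}$. The norm with unit ball $Q_{n+1}$ satisfies the assumption of (C2) with $\kappa=8D(n+1)^{3}q_{n+1}$, and $\kappa n^{4}\to0$. Therefore
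$$\log(g_{n}^{-1}e^{X})\in\sum(t_{i}-\lfloor t_{i}\rfloor)\log s_{i}+Q_{n+1}\subset(p+2)Q_{n+1}\,.$$
Repeating this step, we get $e^{X}=\lim_{N}g_{n}g_{n+1}\cdots g_{N}$ in $H$. By Lemmas (2.2)(1) and (2.4)(1), all these products lie in $\Gamma(r/8,\delta_{n})$, where
$$\delta_{n}=(p+2)Cr\sum_{j\ge n}j^{2}2^{-j}\longrightarrow0\,.$$
As each $Q_{n}$ is a neighbourhood of $0$ in $\fp$, this shows that $\fp\subset A(x)$.
\end{proof}

\section{Random walks confined to a bounded part of a Lie group}

In this section we produce the pairs $a,b$ required in Theorem (2.1).

Let $W$ be a relatively compact open neighbourhood of $1$ in $H$, with left Haar measure, and let $S\subset\Gamma$ be finite and symmetric. The {\it walk} $(W,S)$ is the following Markov chain $(h_{n})$ on $W$. With probability $1/2$ it does not move. Otherwise it picks $s\in S$ uniformly, and it moves from $h$ to $sh$ if $sh\in W$ and stays at $h$ if not. Haar measure on $W$ is stationary and reversible. We write $\mathbf P_{h}$ for the law of the walk started at $h$, and
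$$\gamma_{n}:=h_{n}h_{0}^{-1}\in\Gamma\cap WW^{-1}\,.$$
A pair $(h,x)\in W\times M$ is {\it slow} if $\frac1n\log\Vert(D_{x}\gamma_{n})^{\pm1}\Vert\to0$ holds $\mathbf P_{h}$-almost surely.

\begin{proposition}
For every $W$ and every maximal ideal $\fm$, there is $S$ such that for almost every $h\in W$ the following holds: if $(h,x)$ is slow for the walk $(W,S)$, then $\fa(x)\not\subset\fm$.
\end{proposition}

We first choose $S$.

\begin{lemma}
There are $S$ and $\theta<1$ such that $\pi(S)$ lies in a free subgroup $F$ of $\pi(\Gamma)$ and, for almost every $h\in W$ and all large $n$,
$$\max_{g\in F}\ \mathbf P_{h}\bigl(\pi(\gamma_{n})=g\bigr)\le\theta^{n/2}\,.$$
\end{lemma}

\begin{proof}
By [BG, Theorem 1.2], a dense subgroup of a connected perfect Lie group contains a dense free subgroup of finite rank. Let $N$ be the closure of $\Gamma\cap\Ker\pi$; it is normal in $H$. Apply the theorem to the image of $\Gamma$ in $H/N$, on which $\pi$ is injective. The preimage $\Lambda<\Gamma$ of the resulting free group is dense in $H$, and $F:=\pi(\Lambda)$ is free.

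Choose a non-empty open set $W_{0}$ with closure in $W$, and a finite set $T\subset\Lambda$ with $W\subset\bigcup_{t\in T}t^{-1}W_{0}$. Choose $k$ with $|T|\sqrt{2k-1}/k\le1/2$. The elements of $\Lambda$ in any neighbourhood of $1$ generate a dense subgroup of $H$. So there are $u,v\in\Lambda$, arbitrarily close to $1$, whose images in $F$ do not commute. Put $V=\{u^{i}vu^{-i}:1\le i\le k\}$. Then $\pi(V)$ is a basis of a free group of rank $k$, and we may assume that $V^{\pm1}W_{0}\subset W$. Let $S=T^{\pm1}\cup V^{\pm1}$.

Let $\Lambda$ act on $H\times F$ by $s(h,g)=(sh,\pi(s)g)$. The walk lifts to $W\times F$. Its Markov operator $P$ on $L^{2}(W\times F)$ is self-adjoint and non-negative. Take $\varphi\in L^{2}(W\times F)$ and extend it by zero. Write $\Vert\cdot\Vert_{E}$ for the $L^{2}$-norm over $E\times F$, and put
$$\mathcal E=\max_{s\in S}\Vert\varphi\circ s-\varphi\Vert_{W\cap s^{-1}W}\,.$$
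The representation of $\langle V\rangle$ on $L^{2}(H\times F)$ is a multiple of the regular one. By Kesten [Ke], averaging over $V^{\pm1}$ has norm $\sqrt{2k-1}/k$. Hence
$$\Vert\varphi\Vert_{W_{0}}\le\frac{\Vert\varphi\Vert}{2|T|}+\mathcal E\,.$$
By the choice of $T$, we also have $\Vert\varphi\Vert\le|T|(\Vert\varphi\Vert_{W_{0}}+\mathcal E)$. So $\Vert\varphi\Vert\le4|T|\mathcal E$. Since $\langle(1-P)\varphi,\varphi\rangle\ge\mathcal E^{2}/4|S|$, we get $\Vert P\Vert\le\theta$ for some $0<\theta<1$.

Applying $P^{n}$ to the indicator function of $W\times\{1\}$ gives
$$\int_{W}\sum_{g\in F}\mathbf P_{h}\bigl(\pi(\gamma_{n})=g\bigr)^{2}\,dh=O(\theta^{2n})\,.$$
The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition (3.1)]
Let $S$, $\theta$ and $h$ be as in Lemma (3.2), and let $(h,x)$ be slow. Fix a finite analytic atlas. To each $y\in M$ attach a chart centered at $y$, of uniform size, by translating a chart of the atlas. In the charts at $y$ and $sy$, each $s\in S$ is holomorphic on a fixed complex ball. There it differs from its linear part by at most $C_{0}|z|^{2}$, with $C_{0}$ independent of $y$.

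Fix a small $\varepsilon>0$. For large $n$, with probability at least $1/2$, the matrices $L_{k}=D_{x}\gamma_{k}$ satisfy $\Vert L_{k}^{\pm1}\Vert\le e^{\varepsilon n}$ for all $k\le n$. Let $\Sigma_{n}$ be the set of values of $\gamma_{n}$ on this event. Then $|\pi(\Sigma_{n})|\ge\frac12\theta^{-n/2}$.

Put $\rho=e^{-5\varepsilon n}$. Follow a point $z\in B_{\rho}$ along such a path, and put $y_{k}=L_{k}^{-1}\gamma_{k}(z)$. As long as $|y_{k}|\le2\rho$, the next step is defined and
$$|y_{k+1}-y_{k}|\le4C_{0}e^{3\varepsilon n}\rho^{2}=4C_{0}e^{-2\varepsilon n}\rho\,.$$
The sum of $n$ such errors is $o(\rho)$. So, in a chart of the atlas, each $g\in\Sigma_{n}$ has the form
$$g=c_{g}+L_{g}\varphi_{g}\,,\qquad\Vert L_{g}^{\pm1}\Vert\le e^{\varepsilon n}\,,\qquad\sup_{B_{\rho}}|\varphi_{g}-\id|=o(\rho)\,,$$
with $\varphi_{g}$ holomorphic. In particular $\varphi_{g}$ has an inverse on $B_{\rho/2}$, within $o(\rho)$ of the identity.

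Partition $\Sigma_{n}$ into $O(e^{(10d+11d^{2})\varepsilon n})$ classes so that any $g,g'$ in one class use the same chart and satisfy
$$|c_{g}-c_{g'}|,\ \Vert L_{g}-L_{g'}\Vert\le e^{-10\varepsilon n}\,,\qquad|\log(g^{-1}g')|\le\varepsilon_{0}\,.$$
The last condition costs only a bounded factor, since $WW^{-1}$ is relatively compact. For such a pair,
$$g^{-1}g'=\varphi_{g}^{-1}\circ\bigl(L_{g}^{-1}(c_{g'}-c_{g})+L_{g}^{-1}L_{g'}\varphi_{g'}\bigr)\,.$$
Thus $\Vert g^{-1}g'\Vert_{\rho/4}=o(\rho)$.

If $\varepsilon$ is small, some class has exponentially many images in $F$. Fix $g$ in this class. The elements $\pi(g^{-1}g')$ have word length $O(n)$ in $F$, and a cyclic subgroup of $F$ contains only $O(n)$ such elements. So two of them do not commute, and they generate a free group of rank $2$. Theorem (2.1) now applies with $r=\rho/4$.
\end{proof}

\section{Measures with null Lyapunov exponents}

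Let $Y$ be a compact metric $\Gamma$-space. An {\it $H$-measure} for $Y$ is a Radon measure on $H\times Y$ which projects to left Haar measure and is invariant under all the maps $(h,y)\mapsto(\gamma h,\gamma y)$. An $H$-measure $\mu$ for $M$ is {\it neutral} if, for every walk $(W,S)$, $\mu$-almost every pair in $W\times M$ is slow.

\begin{proposition}
If $\mu$ is a neutral $H$-measure, then $\fa(x)=\fh$ for $\mu$-almost every $(h,x)$.
\end{proposition}

\begin{proof}
By Proposition (3.1), applied to an exhaustion of $H$ by sets $W$, the space $\fa(x)$ almost surely lies in no maximal ideal. It remains to show that it is almost surely an ideal.

By $(*)$, the map $\fa$ is locally constant on each set $\{\dim\fa=j\}$. So it is Borel and takes countably many values. Push $\mu$ forward by
$$(h,x)\mapsto(h,\Ad(h)^{-1}\fa(x))\,.$$
By $(*)$, the image is invariant under left translations by $\Gamma$ on the first factor alone. It is then invariant under $H$, so it is the product of Haar measure and a probability measure $\tau$ on the set of subspaces of $\fh$. For $\tau$-almost every $\mathfrak q$, the subspace $\Ad(h)\mathfrak q$ lies in a fixed countable set for almost every $h$. The stabilizer of $\mathfrak q$ therefore has positive Haar measure. Since $H$ is connected, $\mathfrak q$ is an ideal.
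\end{proof}

The rest of this section gives three sources of neutral measures. All rest on reversibility.

\begin{lemma}
Let $\mu$ be an $H$-measure for $Y$, and let $c:\Gamma\times Y\to\mathbf R$ be a continuous additive cocycle. For every walk and $\mu$-almost every $(h,y)\in W\times Y$, we have $c(\gamma_{n},y)=o(n)$ almost surely.
\end{lemma}

\begin{proof}
The chain $(h_{n},\gamma_{n}y)$ is reversible for $\mu|_{W\times Y}$. By Birkhoff's theorem, $c(\gamma_{n},y)/n$ converges to the conditional expectation of $c(\gamma_{1},y)$ on the invariant events. For a stationary Markov chain, these events have the form $\{(h_{0},y)\in E\}$, where the chain almost surely neither enters nor leaves $E$. The restriction to $E$ is again reversible. Since $c(s^{-1},sy)=-c(s,y)$, the integral of $c(\gamma_{1},y)$ over such an event is $0$.
\end{proof}

Taking for $c$ the logarithm of the absolute Jacobian, we see that the Lyapunov exponents of $D_{x}\gamma_{n}$ have sum $0$ for every $H$-measure. Let $\widehat M$ be the bundle of complete flags in $TM$. It is a compact $\Gamma$-space.

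\begin{lemma}
The following $H$-measures for $M$ are neutral.
\begin{enumerate}
\item The projection of any $H$-measure for $\widehat M$.
\item Under condition {\rm (T)}, the measure $\int\delta_{(h,hx)}\,dh$, where $x\in U$.
\item Under condition {\rm (M)}, the measure $\int\delta_{h}\otimes h_{*}m\,dh$, where $m$ is the normalized volume on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In orthonormal frames adapted to the flags, $D_{x}\gamma_{n}$ is a product of $n$ uniformly bounded upper triangular matrices. The logarithms of the moduli of the diagonal entries are continuous additive cocycles on $\widehat M$. By Lemma (4.2), the product of the $j$-th diagonal entries over any subinterval of $[0,n]$ has modulus $e^{o(n)}$. Each entry of $D_{x}\gamma_{n}$ is a sum of $O(n^{d})$ terms, each made of at most $d$ such products and fewer than $d$ bounded factors. So $\Vert D_{x}\gamma_{n}\Vert\le e^{o(n)}$. No exponent is positive, and hence all vanish.

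(2) Suppose that some exponent is negative with positive probability. We use Ruelle's stable manifold theorem for stationary compositions of $C^{2}$ maps [Ru, Theorem 5.1]. It gives a path, and points $y\ne h_{0}x$ arbitrarily close to $h_{0}x$, such that ${\rm dist}(\gamma_{n}y,\gamma_{n}h_{0}x)\to0$. We may take $y\in U$. A subsequence of $(\gamma_{n})$ converges in $H$, and its limit is not injective on $U$. This is absurd. So no exponent is negative, and all vanish.

(3) We use Pesin's formula for random diffeomorphisms [BL], [KL]. It says that, for a stationary sequence taking values in a finite set of $C^{2}$ diffeomorphisms of $M$, and for an invariant measure with absolutely continuous sample measures, the fiber entropy is the integral of the sum of the positive exponents. We apply it to the two-sided stationary walk, with sample measures $(h_{0})_{*}m$. It suffices to show that the fiber entropy is $0$.

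Let $\mathcal P$ be a finite Borel partition of $M$. The entropy of $\bigvee_{k<n}\gamma_{k}^{-1}\mathcal P$ for $(h_{0})_{*}m$ equals that of $\bigvee_{k<n}h_{k}^{-1}\mathcal P$ for $m$. A Borel action of $H$ preserving null sets is continuous in measure. So the family $\{h^{-1}\mathcal P:h\in\overline W\}$ is compact for the Rokhlin metric. Given $\eta>0$, there is thus a finite partition $\mathcal Q$ with ${\rm H}_{m}(h^{-1}\mathcal P\mid\mathcal Q)\le\eta$ for all $h\in W$. The entropy in question is then at most ${\rm H}_{m}(\mathcal Q)+n\eta$.
\end{proof}

\section{Extension of the action to the Lie group}

In this section we prove Theorem (1.2). It is enough to treat a countable $\Gamma$. Indeed, we may apply that case to a countable dense subgroup and to the group obtained by adjoining any one element. The two extensions agree by density.

\begin{definition}
A point $x$ is {\it regular} if, for some $r>0$, we have $\Vert\gamma\Vert_{r}\to0$ as $\gamma\to1$ in $H$. It is {\it anchored} if the identity is the only analytic germ at $x$ which is a $C^{\infty}$ limit, on a neighbourhood of $x$, of a sequence $\gamma_{n}\in\Gamma$ tending to $1$ in $H$.
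\end{definition}

The set $\mathcal O$ of regular points is open and $\Gamma$-invariant. By the identity theorem, every point of its closure is anchored.

\begin{lemma}
If $x$ is anchored and $\fa(x)=\fh$, then $x$ is regular.
\end{lemma}

\begin{proof}
Choose a basis $X_{1},\dots,X_{l}$ of $\fh$ in $A(x)$. The products $e^{t_{1}X_{1}}\cdots e^{t_{l}X_{l}}$ with small $t_{i}$ fill a neighbourhood of $1$. By Lemma (2.2)(1), there is therefore $r>0$ such that, for each small $\delta$, the closure $N_{\delta}$ of $\Gamma(r,\delta)$ is a neighbourhood of $1$ in $H$.

Let $\gamma\in\Gamma\cap N_{\delta}$, and write $\gamma=\lim\gamma_{n}$ with $\gamma_{n}\in\Gamma(r,\delta)$. By Montel's theorem, we may assume that $\gamma_{n}$ converges on $B_{r}$ to a holomorphic map $\varphi$ with $|\varphi-\id|\le\delta$. Then $\gamma^{-1}\gamma_{n}$ tends to $1$ in $H$ and to $\gamma^{-1}\varphi$ near $x$. As $x$ is anchored, $\gamma=\varphi$ near $x$, and hence on the real ball. The same argument applies to $\gamma^{-1}$. So $\Vert\gamma\Vert_{r}\le\delta$.
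\end{proof}

\begin{lemma}
The action of $\Gamma$ on $\mathcal O$ extends to an analytic action of $H$ on $\mathcal O$.
\end{lemma}

\begin{proof}
Let $x\in\mathcal O$, and take $r$ as in Definition (5.1), with $B_{r}\cap\mathbf R^{d}\subset\mathcal O$. For $\gamma,\gamma'$ close to $1$, Cauchy's estimate gives
$$\sup_{B_{r/2}}|\gamma'-\gamma|\le2\Vert\gamma^{-1}\gamma'\Vert_{r}\,.$$
So $\gamma\mapsto\gamma|_{B_{r/2}}$ extends to a continuous map $\Phi$ from a neighbourhood of $1$ in $H$ to the holomorphic maps $B_{r/2}\to B_{r}$. Every $h\in H$ can be written as $\gamma h'$ with $\gamma\in\Gamma$ and $h'$ close to $1$. Hence, whenever $\gamma_{n}\to h$, the maps $\gamma_{n}$ converge near $x$ to $\gamma\Phi(h')$, which takes values in $\mathcal O$. These limits define a continuous action of $H$ on $\mathcal O$ by analytic diffeomorphisms.

Joint analyticity follows by Bochner's averaging argument. For $X\in\fh$ put $\varphi_{t}=\Phi(e^{tX})$ and $\psi=\tau^{-1}\int_{0}^{\tau}\varphi_{s}\,ds$. For small $\tau$ the map $\psi$ is biholomorphic near $0$. Moreover $\psi\circ\varphi_{t}=\tau^{-1}\int_{t}^{t+\tau}\varphi_{s}\,ds$ is $C^{1}$ in $t$. So $\varphi_{t}$ is the flow of a holomorphic vector field. Using the coordinates $e^{t_{1}X_{1}}\cdots e^{t_{l}X_{l}}$, we see that the action is analytic near $\{1\}\times\mathcal O$, and then everywhere by translation.
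\end{proof}

\begin{lemma}
If the action is somewhere continuous, then $\mathcal O\ne\emptyset$.
\end{lemma}

\begin{proof}
By Lemma (5.2), it suffices to find an anchored point $x$ with $\fa(x)=\fh$.

Assume (F). The given point $x$ is anchored, because any limit germ has the Taylor series of the identity. For $\gamma$ near $1$, the point $\gamma x$ is near $x$, so $(*)$ gives $\Ad(\gamma)\fa(x)\supset\fa(x)$. These $\gamma$ generate a dense subgroup of $H$, so $\fa(x)$ is an ideal. If $W$ is small, then $(D_{x}\gamma)^{\pm1}$ is bounded on $\Gamma\cap WW^{-1}$. So $(h,x)$ is slow for every $h\in W$ and every $S$. Proposition (3.1) now gives $\fa(x)=\fh$.

Under (T), all points of $U$ are anchored. Under (M), all points of the support of $m$ are anchored, since $\gamma_{n}\to1$ implies $\gamma_{n}\to\id$ in $m$-measure. In either case, almost every point for the measure in Lemma (4.3)(2) or (3) is anchored. We conclude by Proposition (4.1).
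\end{proof}

\begin{proof}[Proof of Theorem (1.2)]
By Lemma (5.3), we have to show that $\mathcal O=M$. Suppose not. Since $M$ is connected and $\mathcal O\ne\emptyset$, there are points $x_{j}\in\mathcal O$ converging to a point $x_{\infty}\in\partial\mathcal O$. Choose a flag $\xi_{j}$ at $x_{j}$. The group $H$ acts on the flags over $\mathcal O$, so
$$\widehat\mu_{j}=\int_{H}\delta_{(h,h\xi_{j})}\,dh$$
is an $H$-measure for $\widehat M$. As $\widehat M$ is compact, a subsequence converges vaguely to an $H$-measure. Its projection $\mu$ to $H\times M$ is neutral by Lemma (4.3)(1).

The measure $\mu$ is supported in $H\times\overline{\mathcal O}$. Suppose that its support contained a point $(h,y)$ with $y\in\mathcal O$. Along a subsequence, there would be $h_{j}\to h$ with $h_{j}x_{j}\to y$. This would give $x_{\infty}=h^{-1}y\in\mathcal O$, which is false. So $\mu$ is supported in $H\times\partial\mathcal O$.

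By Proposition (4.1), some $x\in\partial\mathcal O$ has $\fa(x)=\fh$. This point is anchored, hence regular by Lemma (5.2). That is impossible, because the open set $\mathcal O$ does not meet its boundary.
\end{proof}

\section{Groups of automorphisms with quasi-periodic behaviour}

Here we deduce Theorems (1.3), (1.4) and (1.5).

\begin{proof}[Proof of Theorem (1.3)]
Put $G_{0}=G\cap L^{0}$. Let $G_{0}^{(k)}$ and $L^{(k)}$ be the derived series of $G_{0}$ and $L^{0}$. We give $L^{(k)}$ its own topology as a connected Lie group. The commutator map $L^{(k)}\times L^{(k)}\to L^{(k+1)}$ is continuous, and its image generates the target. By induction, $G_{0}^{(k)}$ is dense in $L^{(k)}$.

For large $k$ the group $H=L^{(k)}$ is perfect. The inclusion $H\to L$ is continuous, so the action of $G_{0}^{(k)}<H$ is somewhere continuous. By Theorem (1.2), it extends to an action of $H$ on $M$. Elements of $H$ act by limits of holomorphic maps, so they act through $\Aut^{0}(M)$. Thus $G_{0}^{(k)}<\Aut^{0}(M)$.

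If $L$ is compact, then $G_{0}$ has finite index in $G$. Also $L^{(1)}$ is semisimple, so we may take $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem (1.4)]
We use two results of [Og2], recalled in [Og1]. If $M$ is not projective, then $\Aut(M)$ is almost abelian. If $M$ is projective, then $\Aut(M)\to{\rm O}(NS(M))$ has finite kernel. So in our case $M$ is projective. Modulo a finite group, $G$ is a discrete group of isometries of the hyperbolic space attached to $NS(M)$.

A discrete group of hyperbolic isometries is either elementary and virtually abelian, or contains a free group of rank $2$ (see [Ra]). Since $\Aut^{0}(M)$ is trivial, the normal subgroup $G_{0}=G\cap L^{0}$ is solvable by Theorem (1.3). If it were infinite, its limit set would consist of one or two points and would be $G$-invariant. Then $G$ would be elementary, hence almost abelian. So $G_{0}$ is finite. As it is dense in $L^{0}$, the group $L$ is discrete.

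Statement (1) follows because $G$ is infinite. In (2), the map $g\mapsto D_{x}g$ is injective, and each jet of $g$ at $x$ is a polynomial function of $D_{x}g$. So (F) holds for the closure $L$ of $G$ in ${\rm GL}(T_{x}M)$. In (3), the affine transformations form a Lie group, and (T) holds for the closure of $G$ in it.
\end{proof}

\begin{proof}[Proof of Theorem (1.5)]
(1) After a change on a null set, the isomorphism is a Borel bijection $\iota:K/K'\to Z$. So (M) holds, and $K$ acts analytically on $M$ by Theorem (1.2). By continuity in measure, $\iota\circ k=k\circ\iota$ almost everywhere for each $k\in K$. By Fubini's theorem, $\iota$ agrees almost everywhere with an equivariant map $kK'\mapsto kx$. The compact orbit $Kx$ has positive volume, so it is open and equals $M$. The equivariant map is injective on a set of full measure, so the stabilizer of $x$ is $K'$.

(2) Let $G$ be the group. We may assume that it acts faithfully. The stabilizer $G_{1}$ of $x$ has finite index, and so has property (T). Let $L$ be the closure of its image in ${\rm GL}(T_{x}M)$; it is compact. We have $H^{1}(G_{1},E)=0$ for every orthogonal representation $E$ [BHV, Theorem 2.12.4]. Taking for $E$ the spaces of homogeneous polynomial vector fields, we remove the non-linear terms order by order, as in [CaG]. So $G_{1}$ is formally linearizable at $x$. In particular it embeds in $L$, and (F) holds.

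The subgroup $\Gamma=G_{1}\cap L^{0}$ has finite index in $G$, so it has finite abelianization. Hence $L^{0}$ is semisimple. By Theorem (1.2), $L^{0}$ acts analytically on $M$. Averaging an analytic Riemannian metric over $L^{0}$, and then over $\Gamma\backslash G$, gives the required metric.
\end{proof}

\begin{remark}
Neither perfectness nor analyticity can be dropped from Theorem (1.2).
\begin{enumerate}
\item Let $g$ be one of McMullen's K3 automorphisms with a Siegel disk [Mc]. Then $\langle g\rangle$ is dense in a $2$-torus, and (F), (T) and (M) all hold. The torus action does not extend to the surface, because $g$ acts non-trivially on cohomology.
\item Let $a,b$ generate a dense free subgroup $\Gamma$ of ${\rm SO}(3)$. Choose a smooth loop $a_{t}$ in ${\rm SO}(3)$, equal to $a$ near $t=0$ and to $1$ at $t=1/2$. Let the generators act on $S^{2}\times\mathbf R/\mathbf Z$ by $(y,t)\mapsto(a_{t}y,t)$ and $(y,t)\mapsto(by,t)$. This $C^{\infty}$ action satisfies (F), (T) and (M). On the sphere $t=1/2$ it is abelian and non-trivial, so it does not extend to ${\rm SO}(3)$.
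\end{enumerate}
\end{remark}

\end{document}
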